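# How many spins does the generalized Gibbs ensemble describe?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidmar and Rigol found evidence that, after a quench in the transverse field Ising model, the generalized Gibbs ensemble (GGE) describes two-spin correlations across the whole system. Here we determine how far this extends. Consider any quench of the field in a ring of $L$ spins, and any $m$ spins placed anywhere on the ring. We prove that their reduced density matrices in the diagonal ensemble and in the GGE are within trace distance $Cm^{3/2}/L$. For a block of $\ell$ spins the distance approaches $\operatorname{erf}\sqrt{\ell^3/(24L^2)}$, whatever the initial and final fields. Individual eigenstates and, for almost every final field, the time-evolving state are on average within $Cm/\sqrt L$ of the GGE. They become perfectly distinguishable from it on blocks with $\ell\gg\sqrt L$. We also prove the $1/L$ decay, previously inferred from numerical fits, of the trace distances between the $xx$ and $yy$ correlation matrices of the two ensembles.

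## 1. Introduction

Isolated integrable systems relax, after a quench, to states that retain information about an extensive set of conserved quantities. The GGE was introduced to describe those states [1]. Its success is commonly explained by generalized eigenstate thermalization: eigenstates with similar conserved quantities have similar few-body properties [2].

Vidmar and Rigol tested both ideas in the transverse field Ising model [3]. They compared the $L\times L$ matrices of two-spin correlations in the diagonal ensemble and in the GGE. The trace distance decayed as $1/L$, analytically for the $z$ components and numerically for the $x$ and $y$ components. They also found that eigenstate expectation values of several one- and two-spin observables fluctuate on the scale $1/\sqrt L$. Their findings raise three questions. Does the GGE describe correlations of many spins at arbitrary positions? How many spins can be observed before it fails? How does it fail?

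Part of the answer is known. For a fixed local observable, the agreement of the two ensembles and its $1/L$ correction were obtained in Refs. [4,5]. Typical eigenstates of free fermions agree with statistical ensembles on small subsystems [6,7], and thermalization can persist on subsystems too large for eigenstate thermalization [8]. The closest result is due to Shiraishi [9], who studied contiguous blocks of a perturbed XX chain started in computational basis states. There the reference state is a product over sites. He proved thermalization for $\ell=o(L^{2/3})$, showed that this scale is optimal for the Néel state, and located the breakdown of eigenstate thermalization at $\ell\sim L^{1/2}$. These two exponents, and the window between them, are thus already known in that setting.

We go beyond these works in three ways. First, the observed spins are arbitrary, so their observables contain Jordan-Wigner strings of all lengths [10]. Second, the reference state is a correlated GGE with almost pure modes. Third, we obtain the exact limiting value of the distance throughout the crossover, and find that it does not depend on the quench.

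Section 2 introduces the model and the ensembles, and states the results. Section 3 treats fermionic observables, and Sec. 4 controls the strings. The crossover is derived in Sec. 5. Section 6 deals with individual eigenstates and with the dynamics. We summarize in Sec. 7.

## 2. Model, ensembles, and main results

### 2.1. The transverse field Ising model

We consider a ring with an even number $L$ of sites and Hamiltonian

$$H=-2\sum_j S^x_jS^x_{j+1}-h\sum_jS^z_j .\tag{1}$$

The Majorana operators are $\gamma_{j,1}=2S^x_j\prod_{l<j}(-2S^z_l)$ and $\gamma_{j,2}=2S^y_j\prod_{l<j}(-2S^z_l)$. For $u\in\mathbb C^{2L}$ we write $\gamma(u)=\sum_au_a\gamma_a$. The parity is $\mathcal P=\prod_j(-2S^z_j)$.

In the sector $\mathcal P=1$ one has $H=\sum_k\varepsilon_k(I_k-\frac12)$ [3,11]. Here $k$ runs over the $L$ odd multiples of $\pi/L$ in $(-\pi,\pi)$, $\varepsilon_k=\sqrt{1+h^2+2h\cos k}$, and $I_k=\eta_k^\dagger\eta_k$. The quasiparticles are

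$$\eta_k^\dagger=\frac{\gamma(\phi_{k+})}{\sqrt2},\qquad \eta_k=\frac{\gamma(\phi_{k-})}{\sqrt2},\qquad \phi_{k+}(j)=\overline{\phi_{k-}(j)}=\frac{e^{ikj}}{\sqrt L}\chi(k).\tag{2}$$

The unit spinor $\chi(k)$ is smooth for $0<|k|<\pi$. The vectors $\phi_{k\pm}$ form an orthonormal basis of $\mathbb C^{2L}$.

### 2.2. Quantum quenches and ensembles

Fix $h,h_0\ge0$ with $h\ne h_0$. Critical fields are allowed. Throughout, $c$ and $C$ are positive constants that depend only on $h$ and $h_0$.

Starting from the even ground state at field $h_0$, the state at time $t$ is, up to a phase,

$$|\psi(t)\rangle=\prod_{k>0}\Big(\sqrt{1-n_k}+z_k\sqrt{n_k}\,\eta_k^\dagger\eta_{-k}^\dagger\Big)|0\rangle,\qquad z_k=z_k(0)e^{-2i\varepsilon_kt},\tag{3}$$

with $|z_k|=1$. Denoting the initial dispersion by $\varepsilon_k^0$, one has [3]

$$1-2n_k=\frac{1+hh_0+(h+h_0)\cos k}{\varepsilon_k\varepsilon^0_k},\qquad w_k\equiv2\sqrt{n_k(1-n_k)}=\frac{|h-h_0||\sin k|}{\varepsilon_k\varepsilon_k^0}.\tag{4}$$

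Set $\nu=1$ if one of the two fields equals $1$, and $\nu=2$ otherwise. Then

$$c\,|1-e^{i\nu k}|\le w_k\le C\,|1-e^{i\nu k}|,\qquad w_k\ge c\,|\sin k| .\tag{5}$$

We write $\rho(X)=\operatorname{Tr}\rho X$. The GGE is

$$\sigma=\prod_k\big[(1-n_k)(1-I_k)+n_kI_k\big],\qquad \rho_{\rm GGE}=\frac{\sigma(1+\mathcal P)}{1+\operatorname{Tr}\sigma\mathcal P}.\tag{6}$$

The projection restricts the Gaussian state $\sigma$ to the sector in which the $I_k$ diagonalize $H$. It has an exponentially small effect on the two-spin correlations studied in Ref. [3] (see Sec. 4.4). Note that $0\le\operatorname{Tr}\sigma\mathcal P\le e^{-cL}$.

In the diagonal ensemble the pairs $\{k,-k\}$ are independently full or empty, with probabilities $n_k$ and $1-n_k$. Checking the four states of a pair gives

$$\rho_{\rm DE}=\sigma\prod_{k>0}(1+\xi_k\xi_{-k}),\qquad \xi_k=2(I_k-n_k)/w_k .\tag{7}$$

We also consider three random pure states $\psi$, and denote averages over them by $\mathbb E$:

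- (i) an occupation eigenstate drawn with the weights of $\rho_{\rm DE}$;
- (ii) an occupation eigenstate drawn with the weights of $\rho_{\rm GGE}$;
- (iii) the state (3) with independent uniform phases $z_k$.

If $h$ is transcendental, the average in (iii) is the infinite-time average, for every $L$. To see this, note that an integer relation $\sum_{k>0}a_k\varepsilon_k=0$ would make $h$ a root of $\prod_{\pm}(\sum_k\pm a_k\varepsilon_k)$. This is a polynomial in $h$ with algebraic coefficients. It is nonzero because the functions $\varepsilon_k(h)$ have distinct branch points and are therefore linearly independent. Hence there is no such relation, and the Kronecker-Weyl theorem applies.

### 2.3. Main results

For a set of sites $A$, let $d_A(\rho,\rho')=\frac12\|\rho_A-\rho'_A\|_1$ be the trace distance between the reduced states of the spins in $A$.

**Result 1.** For every $L$ and every set $A$ of $m$ sites,

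$$d_A(\rho_{\rm DE},\rho_{\rm GGE})\le C\,m^{3/2}/L .\tag{8}$$

**Result 2.** For blocks of consecutive sites,

$$\lim_{L\to\infty}\ \max_{1\le\ell\le L}\left|d_{[1,\ell]}(\rho_{\rm DE},\rho_{\rm GGE})-\operatorname{erf}\sqrt{\frac{\ell^3}{24L^2}}\right|=0 .\tag{9}$$

**Result 3.** Let $\mathcal G^a$ be the matrix with entries $\langle S_j^aS_l^a\rangle$, and normalize the distance as in Ref. [3], $d^a=\frac2L\|\mathcal G^a_{\rm DE}-\mathcal G^a_{\rm GGE}\|_1$. For $a=x,y$,

$$\lim_{L\to\infty}L\,d^a=c_a,\qquad 0<c_a<\infty .\tag{10}$$

**Result 4.** In each of the cases (i)–(iii), and for every set $A$ of $m$ sites,

$$\mathbb E\,d_A(\psi,\rho_{\rm GGE})\le C\,m/\sqrt L .\tag{11}$$

If $A=[1,\ell]$ and $\ell/\sqrt L\to\infty$, the left-hand side tends to $1$.

## 3. Fermionic observables

In this section we expand states about $\sigma$ and estimate the expansion on a given set of fermionic sites. The norm we use is a quantum $\chi^2$ divergence [12]. The expansion plays the role that the expansion in minors plays in Ref. [9].

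### 3.1. Wick ordering

A Gaussian state $\tau$ is specified by the Hermitian matrix $(\Gamma_\tau)_{ab}=\frac12\tau([\gamma_a,\gamma_b])$. Let $W_\tau$ be the linear bijection that maps $u_1\wedge\dots\wedge u_r$ to the product $\gamma(u_1)\cdots\gamma(u_r)$, Wick ordered in $\tau$. Explicitly, $W_\tau=W_0e^{-\iota_\tau}$. Here $W_0$ is the antisymmetrized product, and $\iota_\tau$ contracts a pair of vectors to $u^T\Gamma_\tau v$.

For a set of sites $Y$, let $V_Y\subset\mathbb C^{2L}$ be the vectors supported on $Y$. Then $W_\tau$ maps $\bigwedge V_Y$ onto the algebra $\mathcal A_Y$ generated by the Majorana operators on $Y$.

We write $\bigwedge(T)$ for the action of a matrix $T$ on every factor of a form. With $B_\tau=\sqrt{1-\Gamma_\tau^2}$ and the Euclidean inner product on forms,

$$\operatorname{Tr}\big[\tau^{1/2}W_\tau(\Phi)^\dagger\tau^{1/2}W_\tau(\Phi')\big]=\big\langle\Phi,\textstyle\bigwedge(B_\tau)\Phi'\big\rangle,\tag{12}$$

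$$\tau\big(W_\tau(\Phi)^\dagger W_\tau(\Phi')\big)=\big\langle\Phi,\textstyle\bigwedge(1+\Gamma_\tau)\Phi'\big\rangle .\tag{13}$$

Both identities factorize over the normal modes of $\tau$. For one mode they follow by evaluating them on $1,\eta,\eta^\dagger$ and $\eta^\dagger\eta-\tau(\eta^\dagger\eta)$. For $\Phi'=\Phi$, the left-hand side of Eq. (12) is at most $\|W_\tau(\Phi)\|^2$.

For $\tau=\sigma$ we drop the subscript. Then $\Gamma\phi_{k\pm}=\pm(1-2n_k)\phi_{k\pm}$, and $B$ is multiplication by $w_k$ in momentum space. Let $\mathcal H$ be $\mathbb C^{2L}$ with inner product $\langle u,Bv\rangle$, and let $\mathcal F=\bigwedge\mathcal H$. The vectors $e_{k\pm}=\phi_{k\pm}/\sqrt{w_k}$ are an orthonormal basis of $\mathcal H$.

By Eq. (12), any state $\rho$ satisfies

$$\rho(W\Phi)=\langle\Psi_\rho,\Phi\rangle_{\mathcal F},\qquad \Psi_\rho=W^{-1}(\sigma^{-1/2}\rho\,\sigma^{-1/2}).\tag{14}$$

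The degree-zero part of $\Psi_\rho$ is $1$, and $\Psi_\sigma=1$. Put $\beta_k=e_{k+}\wedge e_{k-}$ and $\omega_k=\beta_k\wedge\beta_{-k}$. Since $W\beta_k=\xi_k$, Eq. (7) becomes

$$\Psi_{\rm DE}=\prod_{k>0}(1+\omega_k)=\exp\sum_{k>0}\omega_k .\tag{15}$$

The quench parameters have disappeared from this expression. This is the origin of the universality in Result 2.

### 3.2. Weight of a mode on a set of sites

Let $K_Y$ be the orthogonal projector onto $V_Y$ in $\mathcal H$. We show that, although $w_k$ has zeros,

$$\|K_Ye_{k\pm}\|_{\mathcal H}^2\le C|Y|/L\qquad\text{for all }Y\text{ and }k.\tag{16}$$

Let $u\in V_Y$ have Fourier transform $\hat u(q)\in\mathbb C^2$, so that $\|u\|^2_{\mathcal H}=\sum_qw_q|\hat u(q)|^2$. Since $|\langle e_{k\pm},u\rangle_{\mathcal H}|^2\le w_k|\hat u(\pm k)|^2$, it suffices to bound $w_k|\hat u(k)|^2$.

By Eq. (5), there is a positive integer $r\le C/w_k$ with $|1-e^{i\nu rk}|\ge1$. The function $(1-e^{i\nu rq})\hat u(q)$ is the transform of a vector supported on at most $2|Y|$ sites. The Cauchy-Schwarz inequality and Parseval's identity therefore give

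$$|\hat u(k)|^2\le\frac{2|Y|}L\sum_q|1-e^{i\nu rq}|^2|\hat u(q)|^2\le\frac{4r|Y|}{L}\sum_q|1-e^{i\nu q}||\hat u(q)|^2\le\frac{C|Y|}{Lw_k}\|u\|^2_{\mathcal H}.$$

This proves Eq. (16).

### 3.3. Quartic forms as approximate bosons

Consider vectors $u_{ka}$, $a=1,\dots,4$, in any Hilbert space, such that

$$\sum_{k,a}|u_{ka}\rangle\langle u_{ka}|\le1,\qquad\|u_{ka}\|^2\le p,\qquad\sum_{k,a}\|u_{ka}\|^2\le\mu .\tag{17}$$

Define $\Omega[u]=\sum_ku_{k1}\wedge u_{k2}\wedge u_{k3}\wedge u_{k4}$. We claim that

$$\|\Omega[u]^n\|^2\le n!\,(Cp^2\mu)^n .\tag{18}$$

Let $\mathsf b^\dagger$ be exterior multiplication by $\Omega[u]$. It is a sum of products of four fermionic creation operators. Normal ordering shows that $[\mathsf b,\mathsf b^\dagger]$ is a sum of boundedly many terms $\pm\sum_{k,k'}M_{kk'}X_{k'}^\dagger X'_k$. In each term, $M$ is the entrywise product of $j\in\{1,2,3,4\}$ overlap matrices $\langle u_{ka},u_{k'a'}\rangle$, while $X_k$ and $X'_k$ are products of $4-j$ annihilation operators.

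An overlap matrix has operator norm at most $1$ and Hilbert-Schmidt norm at most $\sqrt\mu$. Entrywise multiplication by it multiplies an operator norm by at most $p$. For $j\le3$ this gives $\|M\|\le p^{j-1}$, while $\sum_k\|X_k\|^2$ and $\sum_k\|X'_k\|^2$ are at most $p^{3-j}\mu$. For $j=4$ it gives $\sum_{k,k'}|M_{kk'}|\le p^2\mu$. Hence $\|[\mathsf b,\mathsf b^\dagger]\|\le Cp^2\mu$.

Now $\mathsf b$ in degree $4n$ is the adjoint of $\mathsf b^\dagger$ in degree $4n-4$. By induction, the squared norm of $\mathsf b^\dagger$ in degree $4n$ is at most $(n+1)Cp^2\mu$. Equation (18) follows.

If a second family $u'$ also obeys Eq. (17), then

$$\|\Omega[u]-\Omega[u']\|^2\le Cp^2\sqrt{\mu\mu'},\qquad\mu'=\sum_{k,a}\|u_{ka}-u'_{ka}\|^2 .\tag{19}$$

To see this, replace one factor at a time and expand the squared norm in Gram determinants. In each product of four overlaps, choose one overlap containing $u-u'$ and one other, and bound them in Hilbert-Schmidt norm. Bound the remaining two by $Cp$.

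For any state $\rho$ we define

$$\Delta_\rho(Y)=\big\|\textstyle\bigwedge(\sqrt2K_Y)(\Psi_\rho-1)\big\|_{\mathcal F}.\tag{20}$$

The factor $\sqrt2$ will be needed for the strings. Apply Eq. (18) to the vectors $K_Ye_{k+},K_Ye_{k-},K_Ye_{-k,+},K_Ye_{-k,-}$, with $p=C|Y|/L$ and $\mu=2|Y|$. Forms of different degrees are orthogonal, so

$$\Delta_{\rm DE}(Y)^2\le e^{C|Y|^3/L^2}-1 .\tag{21}$$

The same bound holds if the product in Eq. (15) is restricted to any subset of momenta.

## 4. Spin correlations in the entire system

Spin observables on $A$ contain strings that run between the sites of $A$. We treat strings of macroscopic length and shorter strings separately.

### 4.1. Long strings

In case (ii) we calculate with the independent weights of $\sigma$. Passing to the weights of $\rho_{\rm GGE}$ at most doubles the average of a nonnegative quantity.

In all three cases $\psi$ is then a pure Gaussian state with $\Gamma_\psi=\Gamma+\sum_{k>0}D_k$. The matrices $D_k$ are independent and centered, with $\|D_k\|\le2$. They satisfy $D_k=\Pi_kD_k\Pi_k$, where $\Pi_k$ is the rank-four projector onto the momenta $\pm k$. Since $\Gamma_\psi^2=1$, one has $\mathbb E\|D_k\|_2^2=4w_k^2$.

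Let $P_G$ be the Euclidean projector onto $V_G$. On the range of $\Pi_k$, the eigenvalues of $\Pi_kP_G\Pi_k$ are $(|G|\pm|\sum_{j\in G}e^{2ikj}|)/L$. By Parseval's identity, they are at least $|G|/2L$ for all but $4L/|G|$ values of $k>0$. For values of $k$ that are exceptional for neither $G$ nor $G'$, we get $\|P_GD_kP_{G'}\|_2^2\ge|G||G'|\,\|D_k\|_2^2/4L^2$. Consequently,

$$\mathbb E\|P_G(\Gamma_\psi-\Gamma)P_{G'}\|_2^2\ge c\,|G||G'|/L\qquad\text{if }|G|,|G'|\ge C.\tag{22}$$

Let $\gamma_{\mathcal B}$ be the product of the Majorana operators in a set $\mathcal B$, and let $\Gamma_{\tau,\mathcal B}$ be the corresponding submatrix. In a Gaussian state, Wick's theorem gives $|\tau(\gamma_{\mathcal B})|^4=\det\Gamma_{\tau,\mathcal B}^2\le e^{-\operatorname{Tr}(1-\Gamma_{\tau,\mathcal B}^2)}$. That is,

$$|\tau(\gamma_{\mathcal B})|^4\le\exp\Big[-\sum_{a\in\mathcal B}(1-\Gamma_\tau^2)_{aa}-\sum_{a\in\mathcal B,\,b\notin\mathcal B}|(\Gamma_\tau)_{ab}|^2\Big].\tag{23}$$

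For $\sigma$, the diagonal entries of $1-\Gamma^2$ equal $L^{-1}\sum_kw_k^2\ge c$. Hence

$$|\sigma(\gamma_{\mathcal B})|\le e^{-c|\mathcal B|}.\tag{24}$$

Fix $\epsilon>0$. We call $\gamma_{\mathcal B}$ *balanced* if it contains both Majorana operators of every site in a set $G$, and neither of those of any site in a set $G'$, with $|G|,|G'|\ge\epsilon L$.

For $\tau=\psi$, the second sum in Eq. (23) is then at least $\|P_G\Gamma_\psi P_{G'}\|_2^2$. By Eq. (22), this quantity has mean at least $c\epsilon^2L$ for large $L$. It changes by at most $16$ when one $D_k$ is changed. McDiarmid's inequality [13] shows that it falls below half its mean with probability exponentially small in $L$. Therefore

$$\mathbb E|\psi(\gamma_{\mathcal B})|\le C_\epsilon e^{-c_\epsilon L}\qquad\text{for balanced }\gamma_{\mathcal B}.\tag{25}$$

The same bound holds for $|\rho_{\rm DE}(\gamma_{\mathcal B})|$, since $\rho_{\rm DE}$ is the average of the states (i).

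### 4.2. Short strings

The *gaps* of $A$ are the maximal intervals of $\{1,\dots,L\}\setminus A$. There are at most $m+1$ of them. For a set $\mathcal S$ of gaps, let $G_{\mathcal S}$ be their union and $\mathcal P_{\mathcal S}=\prod_{j\in G_{\mathcal S}}(-2S_j^z)$.

Our strategy is to write the GGE as another Gaussian state subjected to weak noise in the gaps, and to let the noise cut the strings at random. The device is modeled on noise operators and random restrictions of Boolean functions [14].

In each gap $g$, choose $\lfloor|g|/3\rfloor$ disjoint triples $\{j,j+1,j+2\}$. Let $N_{\mathcal S}$ be the number of triples in $G_{\mathcal S}$. To each triple associate the unit vector with entries $1/\sqrt2$ at $(j,1)$ and $-1/\sqrt2$ at $(j+2,1)$. Let $\Theta$ be the Euclidean projector onto the span of these vectors. Then

$$\langle u,\Theta u\rangle=\tfrac12\sum_{\rm triples}|u_{j,1}-u_{j+2,1}|^2\le2\sum_q\sin^2q\,|\hat u(q)|^2 .$$

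Equation (5) gives $\Theta\le CB^2\le2C(1\pm\Gamma)$. We can thus fix $\lambda\in(0,1)$, depending only on the fields, such that $(1-\lambda^2)\Theta\le\frac12(1\pm\Gamma)$.

Define $T=1+(\lambda^{-1}-1)\Theta$ and $\Gamma'=T\Gamma T$. Then

$$1\pm\Gamma'=T\big[1\pm\Gamma-(1-\lambda^2)\Theta\big]T\ge\tfrac12T(1\pm\Gamma)T>0 .$$

So $\Gamma'$ is the covariance matrix of a Gaussian state $\sigma'$.

The matrix geometric mean $X\#Y$ is monotone in both arguments and homogeneous. It satisfies $(TXT)\#(TYT)=T(X\#Y)T$, and it equals $\sqrt{XY}$ for commuting matrices [15]. Applying it to the two signs above yields $B_{\sigma'}\ge\frac12TBT$.

Let $\hat T=W_0\bigwedge(T)W_0^{-1}$. By the definition of Wick ordering, $\hat TW_{\sigma'}=W\bigwedge(T)$. Take $Y=A\cup G_{\mathcal S}$ and $X=W_{\sigma'}\Phi\in\mathcal A_Y$. Since $T$ preserves $V_Y$, Eq. (14) gives

$$(\rho-\sigma)(\hat TX)=\big\langle\textstyle\bigwedge(\sqrt2K_Y)(\Psi_\rho-1),\ \bigwedge(T/\sqrt2)\Phi\big\rangle_{\mathcal F}.$$

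The squared norm of the second vector is $\langle\Phi,\bigwedge(TBT/2)\Phi\rangle\le\langle\Phi,\bigwedge(B_{\sigma'})\Phi\rangle\le\|X\|^2$, by Eq. (12). Hence

$$|(\rho-\sigma)(\hat TX)|\le\|X\|\,\Delta_\rho(A\cup G_{\mathcal S})\qquad\text{for }X\in\mathcal A_{A\cup G_{\mathcal S}}.\tag{26}$$

Finally, $W_0^{-1}\mathcal P_{\mathcal S}$ is proportional to the volume form of $V_{G_{\mathcal S}}$. On that space $T$ has determinant $\lambda^{-N_{\mathcal S}}$, and on $V_A$ it is the identity. Therefore

$$X\mathcal P_{\mathcal S}=\lambda^{N_{\mathcal S}}\,\hat T(X\mathcal P_{\mathcal S})\qquad\text{for }X\in\mathcal A_A .\tag{27}$$

### 4.3. Arbitrary sets of spins

Let $\rho$ be $\rho_{\rm DE}$ or one of the states (i)–(iii). Let $\alpha(v)$ be either $v^3/L^2$ or $v^2/L$. We prove the implication

$$\mathbb E\,\Delta_\rho(Y)^2\le e^{C_1\alpha(|Y|)}-1\ \text{ for all }Y\quad\Longrightarrow\quad\mathbb E\,d_A(\rho,\rho_{\rm GGE})\le C\sqrt{\alpha(m)}.\tag{28}$$

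Together with Eq. (21), this proves Result 1.

We may assume that $L$ is large and that $\alpha(m)\le1$, so that $m\le L^{2/3}$. Set $b=\frac13\ln(1/\lambda)$ and $\epsilon=\min\{1/4,\ b/(4C_1)\}$.

**Removing the long strings.** Let $O$ act on the spins in $A$, with $\|O\|\le1$. A Jordan-Wigner string covers each gap either completely or not at all. Hence

$$O(1+\mathcal P)=\sum_{\mathcal S}O_{\mathcal S}\mathcal P_{\mathcal S},\qquad O_{\mathcal S}\in\mathcal A_A .$$

For any set of gaps $\mathcal U$, the partial sum over $\mathcal S\subset\mathcal U$ is the trace-preserving conditional expectation of $O(1+\mathcal P)$ onto $\mathcal A_{A\cup G_{\mathcal U}}$. Its norm is therefore at most $2$. Similarly, $\|O_{\mathcal S}\|\le2$. All Majorana monomials that occur belong to a list of at most $C^m$, determined by $A$, and their coefficients are at most $2$ in modulus.

Let $O_<$ be the sum of the terms with $|G_{\mathcal S}|\le\epsilon L$. Multiplication by $\mathcal P$ leaves $O(1+\mathcal P)$ invariant and exchanges $\mathcal S$ with its complement. Thus

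$$O(1+\mathcal P)=O_<(1+\mathcal P)+R,$$

where every monomial of $R$ is balanced. Every monomial of $O_<\mathcal P$ has degree at least $L$.

Since $\rho$ is supported in the even sector, $\rho(O)=\rho(O_<)+\frac12\rho(R)$. Equation (24) gives $|\rho_{\rm GGE}(O)-\sigma(O_<)|\le C^me^{-cL}$, and Eq. (25) gives $\mathbb E\sup_O|\rho(R)|\le C^me^{-cL}$. It remains to bound $(\rho-\sigma)(O_<)$.

**Cutting the short strings.** Let $\mathcal U$ be a random set of gaps that contains each $g$ independently with probability $\lambda^{\lfloor|g|/3\rfloor}$. Then $\Pr(\mathcal S\subset\mathcal U)=\lambda^{N_{\mathcal S}}$, and Eq. (27) gives

$$O_<=\mathbb E_{\mathcal U}\,\hat T\sum_{\mathcal S\subset\mathcal U,\ |G_{\mathcal S}|\le\epsilon L}O_{\mathcal S}\mathcal P_{\mathcal S}.$$

If $|G_{\mathcal U}|\le\epsilon L$, the sum is a conditional expectation, and we apply Eq. (26) to it as a whole. Otherwise we apply Eq. (26) term by term. Uniformly in $O$,

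$$\begin{aligned}\tfrac12|(\rho-\sigma)(O_<)|\le{}&\mathbb E_{\mathcal U}\big[\Delta_\rho(A\cup G_{\mathcal U});\ |G_{\mathcal U}|\le\epsilon L\big]\\&+\Pr(|G_{\mathcal U}|>\epsilon L)\sum_{|G_{\mathcal S}|\le\epsilon L}\Delta_\rho(A\cup G_{\mathcal S}).\end{aligned}\tag{29}$$

The size $v=m+|G_{\mathcal U}|$ satisfies

$$\mathbb E_{\mathcal U}e^{bv}\le e^{bm}(1+1/\lambda)^{m+1}\le e^{C_0m}.$$

For $|Y|=v\le2\epsilon L$, our choice of $\epsilon$ gives $C_1\alpha(v)\le bv/2$. The hypothesis then implies

$$\mathbb E\,\Delta_\rho(Y)\le\sqrt{C_1\alpha(v)}\;e^{C_1\alpha(v)/2},\qquad e^{C_1\alpha(v)/2}\le e^{bv/4}.\tag{30}$$

Consider the first term of Eq. (29). Values $v\le4C_0m/b$ have $\alpha(v)\le C\alpha(m)\le C$, and contribute at most $C\sqrt{\alpha(m)}$. Each larger value has probability at most $e^{-3bv/4}$. Together these contribute at most $C\sum_v\sqrt{\alpha(v)}\,e^{-bv/2}\le C\sqrt{\alpha(1)}$.

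The average of the second term is at most $C\,2^{m+1}e^{C_0m-b\epsilon L}\sqrt L\,e^{b\epsilon L/2}$. Since $m\le L^{2/3}$, this term and the earlier errors are exponentially small in $L$. This proves Eq. (28).

### 4.4. Trace distances of two-spin correlations

Let $\delta_a(r)=(\rho_{\rm DE}-\rho_{\rm GGE})(S_1^aS_{1+r}^a)$ for $a=x,y$. By translation invariance,

$$d^a=\frac2L\sum_{q\in2\pi\mathbb Z_L/L}\Big|\sum_{-L/2<r\le L/2}e^{iqr}\delta_a(|r|)\Big|.\tag{31}$$

For $1\le r\le L/2$, the operator $S^a_1S^a_{1+r}$ is proportional to a single monomial, whose string fills the gap between the two sites. Its product with $\mathcal P$ has degree at least $L$. By Eq. (24), $\rho_{\rm GGE}$ can be replaced by $\sigma$ with error $Ce^{-cL}$.

For $r\le\epsilon L+1$, Eqs. (26), (27) and (30) give $|\delta_a(r)|\le Cr^{3/2}e^{-3br/4}/L+Ce^{-cL}$. For larger $r$ the monomial is balanced, and Eqs. (24) and (25) apply. Hence

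$$L|\delta_a(r)|\le Ce^{-cr},\qquad 1\le r\le L/2 .\tag{32}$$

Now fix $r$. The coefficients of $W^{-1}(S_1^aS_{1+r}^a)$ are polynomials in the entries of $\Gamma$, and they converge as $L\to\infty$. By Eq. (18), the terms of degree at least eight in Eq. (15) contribute $O(L^{-2})$ to $\delta_a(r)$.

The quartic term is a linear combination of sums $\sum_{k>0}w_k^2\det(\cdots)$. Each determinant is formed from four components of the four vectors $\phi_{\pm k,\pm}$. Such a sum is $L^{-1}$ times a Riemann sum of a bounded continuous function. Thus $L\delta_a(r)$ has a limit $f_a(r)$, with $f_a(0)=0$.

For $r=2$ the determinant equals $4\sin^2k/L^2$, up to a sign independent of $k$. Therefore

$$|f_a(2)|=\frac1{2\pi}\int_0^\pi w_k^2\sin^2k\,dk>0 .$$

Dominated convergence in Eq. (31) now proves Result 3, with

$$c_a=\frac1\pi\int_{-\pi}^{\pi}\Big|\sum_{r\in\mathbb Z}f_a(|r|)e^{iqr}\Big|\,dq\ \ge\ 2|f_a(2)| .$$

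A remark is needed when comparing prefactors. The GGE values in Ref. [3] use a determinant formula that omits contractions between Majorana operators of the same type. These need not vanish in eigenstates with $I_k\ne I_{-k}$, and omitting them halves $f_a(2)$. The constants fitted there should therefore not be identified with $c_a$.

## 5. The crossover for large blocks

We now prove Result 2 by reducing the problem to one about independent classical variables, in the spirit of local asymptotic normality [16].

Let $A=[1,\ell]$ with $\ell/L^{2/3}\to x\in(0,\infty)$. The spin algebra of this block is $\mathcal A_A$. By Eq. (24), we may replace $\rho_{\rm GGE}$ by $\sigma$, with error at most $C\,4^\ell e^{-cL}$. We fix a small $\kappa>0$, let $L\to\infty$, and let $\kappa\to0$ at the end. In this section constants may also depend on $x$, and any dependence on $\kappa$ is displayed.

### 5.1. Momentum cells

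Divide $\mathcal C=[\kappa,\pi-\kappa]$ into $J=\lfloor L^{3/5}\rfloor$ equal cells $\mathcal C_j$. On each cell, replace $n_k=n_{-k}$ by its value at the midpoint.

Both $\sigma$ and $\rho_{\rm DE}$ are product distributions, over modes and over pairs respectively. The replacement changes each by a squared Hellinger distance of at most $C_\kappa L/J^2\to0$. It changes $w_k$ by a factor $1+o(1)$, so Sec. 3 still applies. From now on all symbols refer to the modified occupations.

Write $P=P_A$ and $K=K_A$. For $|k|\in\mathcal C$ and $s=\pm$, let $E_{ks}$ be the Euclidean projector onto the span of those $\phi_{qs}$ for which $q$ lies in the same cell $\pm\mathcal C_j$ as $k$. Define

$$u_{ks}=E_{ks}Pe_{ks},$$

and put $u_{ks}=0$ for $|k|\notin\mathcal C$. Since $w_k$ is constant on each cell, this family satisfies Eq. (17) in $\mathcal H$, with $p=\ell/L$ and $\mu=2\ell$.

We have $\langle\phi_{q+},P\phi_{k+}\rangle=\langle\chi(q),\chi(k)\rangle F(k-q)$, where $F(y)=L^{-1}\sum_{j=1}^\ell e^{iyj}$. For $2\ell\le L$,

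$$\sum_q|F(k-q)|^2=\frac\ell L,\qquad\sum_q|F(k-q)|^4=\frac{2\ell^3+\ell}{3L^3}.\tag{33}$$

Since $|F(y)|\le C/(L|y|)$ for $|y|\le\pi$, both sums are concentrated on $|k-q|=O(1/\ell)$. This range is much narrower than a cell. Also, $|\langle\chi(q),\chi(k)\rangle|\to1$ uniformly within cells. As $\|P\phi_{ks}\|^2=\ell/L$, it follows that

$$\sum_{|k|\in\mathcal C,\,s}\|Pe_{ks}-u_{ks}\|^2=o(\ell).\tag{34}$$

This holds in the Euclidean norm, and hence also in $\mathcal H$.

Next we compare $u$ with $Ke$. We have $\sum_{k,s}\|Ke_{ks}\|^2_{\mathcal H}=\operatorname{Tr}K=2\ell$. Since $Pe_{ks}\in V_A$,

$$\langle Ke_{ks},Pe_{ks}\rangle_{\mathcal H}=\langle e_{ks},Pe_{ks}\rangle_{\mathcal H}=\ell/L .$$

By Eq. (34), both $\sum\langle Ke_{ks},u_{ks}\rangle_{\mathcal H}$ and $\sum\|u_{ks}\|^2_{\mathcal H}$ equal $2\ell(1-2\kappa/\pi)+o(\ell)$. Consequently,

$$\sum_{k,s}\|Ke_{ks}-u_{ks}\|^2_{\mathcal H}=4\kappa\ell/\pi+o(\ell).$$

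Equation (19) gives $\limsup_L\|\Omega[Ke]-\Omega[u]\|^2_{\mathcal F}\le C\sqrt\kappa$. In each fixed degree, the exterior product is bounded independently of the dimension. Equation (18) controls the tails of the exponential series uniformly. Hence

$$\lim_{\kappa\to0}\limsup_{L\to\infty}\big\|e^{\Omega[Ke]}-e^{\Omega[u]}\big\|_{\mathcal F}=0 .\tag{35}$$

Write $\Omega[u]=\sum_j\Omega_j$, where $\Omega_j$ collects the momenta in $\mathcal C_j$. Equation (18) gives $\|\Omega_j^n\|_{\mathcal F}^2\le n!\,(C/J)^n$. Different cells involve orthogonal modes, so

$$\Big\|e^{\Omega[u]}-\prod_j(1+\Omega_j)\Big\|^2_{\mathcal F}=O(1/J).\tag{36}$$

The four factors of each term of $\Omega_j$ lie in four mutually orthogonal subspaces, and $u_{k-}=\overline{u_{k+}}$. Therefore

$$\|\Omega_j\|_{\mathcal F}^2=\sum_{k,k'\in\mathcal C_j}|\langle u_{k+},u_{k'+}\rangle_{\mathcal H}|^2\,|\langle u_{-k,+},u_{-k',+}\rangle_{\mathcal H}|^2 .$$

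By Eq. (34) and the estimate used for Eq. (19), each overlap can be replaced by $F(k-k')$. Summed over $j$, the error is $o(\ell^3/L^2)$. There are $\frac L2(1-2\kappa/\pi)+O(1)$ momenta in $\mathcal C$, so Eq. (33) gives

$$\sum_j\|\Omega_j\|^2_{\mathcal F}\to\Sigma^2\equiv\Big(1-\frac{2\kappa}\pi\Big)\frac{x^3}3 .\tag{37}$$

### 5.2. The limiting distance

The operators $Q_j=W\Omega_j$ are Hermitian and even, and they act on disjoint sets of modes. Each conserves the number of quasiparticles in its two cells, so it commutes with $\sigma$. In the state $\sigma$, the $Q_j$ are thus independent classical variables with mean zero and variance $\|\Omega_j\|^2_{\mathcal F}$.

Wick's theorem expresses $Q_j^2$ through boundedly many contractions of $\Omega_j$ with itself. Each contraction has Euclidean norm at most $C_\kappa\|\Omega_j\|_{\mathcal F}^2$. Equation (13) then gives $\sigma(Q_j^4)\le C_\kappa/J^2$.

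Define $\tilde Q=\sum_jQ_j$ and $\Xi=\prod_j(1+Q_j)$. By Lyapunov's theorem, $\tilde Q$ converges in law to $\Sigma Z$, with $Z$ a standard normal variable. The fourth moment bound also gives $\sum_jQ_j^2\to\Sigma^2$ and $\max_j|Q_j|\to0$ in probability. Expanding $\ln\Xi$, we obtain

$$(\tilde Q,\Xi)\to\big(\Sigma Z,\ e^{\Sigma Z-\Sigma^2/2}\big)\quad\text{in law}.\tag{38}$$

Moreover, $\sigma(\Xi^2)=\prod_j(1+\|\Omega_j\|_{\mathcal F}^2)$ stays bounded, so $\Xi$ is uniformly integrable.

Wick ordering factorizes over cells, so $\Xi=W\prod_j(1+\Omega_j)$. For $X\in\mathcal A_A$, Eq. (14) reads $\rho_{\rm DE}(X)=\langle e^{\Omega[Ke]},W^{-1}X\rangle_{\mathcal F}$. Equations (12), (35) and (36) therefore give

$$|\rho_{\rm DE}(X)-\sigma(\Xi X)|\le\theta\|X\|,\qquad\lim_{\kappa\to0}\limsup_{L\to\infty}\theta=0 .\tag{39}$$

This yields the upper bound $2d_A\le\sigma(|\Xi-1|)+\theta$.

For the lower bound we need a test observable inside the block. Take $Q=W\Omega[Pe]$, with the sum restricted to $k\in\mathcal C$. It is Hermitian and belongs to $\mathcal A_A$.

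After rescaling by a $\kappa$-dependent constant, both $Pe$ and $u$ satisfy Eq. (17) in the Euclidean norm. Equations (19) and (34) show that $\Omega[Pe]-\Omega[u]\to0$ in that norm. By Eq. (13), $\|(Q-\tilde Q)\sigma^{1/2}\|_2\to0$.

Let $g$ be a Lipschitz function with $|g|\le1$. Taking matrix elements between eigenvectors of $Q$ and of $\tilde Q$ shows that

$$\|g(Q)\sigma^{1/2}-\sigma^{1/2}g(\tilde Q)\|_2\le\operatorname{Lip}(g)\,\|Q\sigma^{1/2}-\sigma^{1/2}\tilde Q\|_2\to0,$$

where we used that $\tilde Q$ commutes with $\sigma$. Hence

$$\sigma\big((\Xi-1)g(Q)\big)\to\mathbb E\big[(e^{\Sigma Z-\Sigma^2/2}-1)\,g(\Sigma Z)\big].$$

Use $X=g(Q)$ in Eq. (39), and let $g(y)$ approach $\operatorname{sgn}(y-\Sigma^2/2)$. Up to $\theta$, the upper and lower bounds on $d_A$ then both equal

$$\tfrac12\,\mathbb E\big|e^{\Sigma Z-\Sigma^2/2}-1\big|=\operatorname{erf}\big(\Sigma/\sqrt8\big).$$

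Letting $\kappa\to0$ gives $d_A\to\operatorname{erf}\sqrt{x^3/24}$. The distance is nondecreasing in $\ell$, and the limit rises continuously from $0$ to $1$. The convergence is therefore uniform in $\ell$, which proves Result 2.

## 6. Generalized eigenstate thermalization

We turn to the pure states (i)–(iii) and prove Result 4.

### 6.1. Arbitrary sets of spins

By Eq. (28), it suffices to show that $\mathbb E\,\Delta_\psi(Y)^2\le e^{C|Y|^2/L}-1$.

Let $x_k$ be the value of $\xi_k$ in an eigenstate. It has mean $0$ and variance $1$, and $\mathbb E(x_k^2-1)^2\le4/w_k^2$. The projector onto the eigenstate is $\sigma\prod_k(1+x_k\xi_k)$. Using this and Eq. (3), one finds

$$\Psi_\psi=\prod_{k>0}(1+\vartheta\,\omega_k+\zeta_k),$$

where

- (i) $\vartheta=1$ and $\zeta_k=x_k(\beta_k+\beta_{-k})+(x_k^2-1)\omega_k$;
- (ii) $\vartheta=0$ and $\zeta_k=x_k\beta_k+x_{-k}\beta_{-k}+x_kx_{-k}\omega_k$;
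- (iii) $\vartheta=1$ and $\zeta_k=z_k\,e_{k+}\wedge e_{-k,+}+\bar z_k\,e_{-k,-}\wedge e_{k-}$.

The forms $\zeta_k$ are independent and centered. In case (ii) we again use the weights of $\sigma$, and the resulting factor of two is absorbed by $2(e^y-1)\le e^{2y}-1$.

Exterior multiplication by a vector has norm equal to the length of that vector. Put $p=C|Y|/L$. By Eq. (16), multiplication by $\bigwedge(\sqrt2K_Y)\zeta_k$ has mean squared norm at most $Cp^2+Cp^4/w_k^2$.

Expand $\Psi_\psi$ according to the set of momenta at which $\zeta_k$ is selected. Different sets give terms that are orthogonal on average. The unselected factors are bounded by Eq. (21). Thus

$$1+\mathbb E\,\Delta_\psi(Y)^2\le e^{C|Y|^3/L^2}\prod_{k>0}\Big(1+Cp^2+\frac{Cp^4}{w_k^2}\Big).$$

By Eq. (5), the $j$th momentum from either end of $(0,\pi)$, with $j\le L/4+1$, has $w_k\ge cj/L$. Using $\prod_{j\ge1}(1+a^2/j^2)\le e^{\pi a}$, the product is at most $e^{Cp^2L}$. Since $|Y|^3/L^2\le|Y|^2/L$, the required bound follows. This proves Eq. (11).

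### 6.2. Breakdown for large blocks

Let $A=[1,\ell]$ with $\ell^2/L\to\infty$. By monotonicity we may assume $\ell\le L^{2/3}$, and then replace $\rho_{\rm GGE}$ by $\sigma$. Set $P=P_A$ and $M=P(\Gamma_\psi-\Gamma)P$. Equation (22) gives $\mathbb E\|M\|_2^2\ge c\ell^2/L$.

In the sum $\|M\|_2^2=\sum_{k,k'}\operatorname{Tr}(PD_kPD_{k'})$, terms with different unordered pairs $\{k,k'\}$ are uncorrelated. Each term is bounded by $4y_{kk'}$, where $y_{kk'}=\|\Pi_kP\Pi_{k'}\|_2^2$. We have $y_{kk'}\le16\ell^2/L^2$ and $\sum_{k,k'}y_{kk'}=2\ell$. The variance of $\|M\|_2^2$ is thus at most $C\ell^3/L^2$, so $\|M\|_2^2\to\infty$ in probability.

The Hermitian observable $\sum_{a,b}\overline{M_{ab}}\,\gamma_a\gamma_b$ is supported in the block. Its means in $\psi$ and in $\sigma$ differ by $\|M\|_2^2$. By Eq. (13), its variance in either state is at most $8\|M\|_2^2$. Measure it, and compare the outcome with the midpoint of the two means. Chebyshev's inequality gives

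$$d_A(\psi,\sigma)\ge1-64/\|M\|_2^2 .$$

This completes the proof of Result 4.

## 7. Summary and discussion

We have shown that, after any field quench from the even ground state of the Ising ring, the GGE reproduces the diagonal ensemble for all observables on any $o(L^{2/3})$ spins. The error bound depends on the number of observed spins and not on their positions. In this sense the validity of the GGE does not rest on spatial locality, as Ref. [3] argued from two-spin correlations. The factor $1/L$ in the bound is attained by two spins, and the threshold $L^{2/3}$ is attained by blocks.

At that threshold, the distance follows one curve for all quenches. The reason is visible in Eq. (15). Measured in units of the fluctuations of the GGE, the correlation between the modes $k$ and $-k$ has unit strength, however weak the quench. The fields affect only the approach to the limit, for which we have not derived a rate.

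Individual eigenstates agree with the GGE on any $o(\sqrt L)$ spins, and they fail to do so on blocks much longer than $\sqrt L$. For blocks with $L^{1/2}\ll\ell\ll L^{2/3}$, the GGE thus reproduces the diagonal ensemble even though typical eigenstates in it can be told apart from the GGE with near certainty. This is the GGE counterpart of the thermal windows found in Refs. [8,9].

Our proofs rely on the free-fermion structure and on the pair form of the initial state. Whether the same crossover occurs in interacting integrable models with paired initial states remains open.
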